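\documentclass[fleqn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\title{Offset-Weighted Mean Estimation with Direction-Dependent Accuracy under Finite Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean of a random vector can be estimated with sub-Gaussian accuracy in the Euclidean norm as soon as its covariance exists. Lugosi and Mendelson showed that the error can even adapt to the variance in every direction simultaneously, but they assumed an equivalence of moments of order larger than two. We show that their inequality fails under finite covariance alone, and we determine the exact order of the loss. At confidence $1-e^{-t}$ and sample size $n\gtrsim t^{3/2}$, their constant must be replaced by a factor of order $t^{1/4}/\sqrt{\log t}$. The order is also found for smaller samples. It is attained by a weighted mean whose weights solve a convex problem and invert the weighted covariance operator only above an offset, which is one of its own eigenvalues. For covariances with prescribed eigenvalue bounds, the cost of heavy tails and of outliers is governed by the Hirsch index of the spectrum. Finally, we recover the original inequality without any moment above the second, provided that the $L^1$- and $L^2$-norms of the marginals are comparable.
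\end{abstract}

\section{Introduction}
For heavy-tailed observations, the sample mean is a poor estimator at high confidence levels. Since the work of \cite{catoni12}, many alternatives have been developed that behave as if the data were Gaussian, see \cite{lm19survey} for a survey. Most of this theory measures the error in a norm that is fixed in advance, such as the Euclidean norm \citep{lm19,hopkins20,lm21} or an $\ell_p$-norm \citep{adenali26}. For high-dimensional and functional data, however, the variance differs by orders of magnitude between directions. One then wants a small error wherever the variance is small, without knowing which directions these are.

To be specific, let
\[
X_i=\mu+Y_i,\qquad i=1,\ldots,n,
\]
where the $Y_i$ are i.i.d.\ centered elements of a real separable Hilbert space $\Hs$. We take $\Hs$ infinite-dimensional and regard Euclidean spaces as subspaces. The covariance operator $\Sigma$ of $Y_1$ has eigenvalues $\lambda_1\ge\lambda_2\ge\ldots$, and $\sigma^2(u)=\langle u,\Sigma u\rangle$. By \cite{lm19}, for every $t\ge1$ there is an estimator such that, with probability at least $1-e^{-t}$,
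\begin{equation}\label{eq_subg}
\|\hat\mu-\mu\|\lesssim\sqrt{\frac{\lambda_1t}{n}}+\sqrt{\frac{\tr\Sigma}{n}}.
\end{equation}
Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only. The bound \eqref{eq_subg} requires nothing but $\tr\Sigma<\infty$. Its \emph{direction-dependent} refinement asks that, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq_dir}
\langle\hat\mu-\mu,u\rangle\le\frac{\kappa}{\sqrt n}\bigg(\sigma(u)\sqrt t+\|u\|\Big(\sum_{j\ge q}\lambda_j\Big)^{1/2}\bigg)\qquad\text{for all }u\in\Hs.
\end{equation}
The basic case is $q=1$, where the last term is the trace term of \eqref{eq_subg}. \cite{lm24} obtained \eqref{eq_dir}, even with $q$ proportional to $t$, under the moment equivalence
\begin{equation}\label{eq_momeq}
\big(\E|\langle Y_1,u\rangle|^p\big)^{1/p}\le K\sigma(u)\qquad\text{for all }u\in\Hs\text{ and some }p>2,
\end{equation}
with $\kappa$ depending only on $p$ and $K$. This leaves the question whether \eqref{eq_dir} with $q=1$, like \eqref{eq_subg}, holds under finite covariance alone, and if not, what the best factor $\kappa$ is. To our knowledge it has remained open.

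The closest result is due to \cite{chen23}. They showed that affine equivariant estimators in $\R^D$ have a worst-case Mahalanobis error of order $\sqrt{Dt/n}$, up to logarithmic factors. This corresponds to $q>D$, where the last term of \eqref{eq_dir} vanishes. It does not decide the case $q=1$, in which the trace term permits an error in every direction, and it gives no dimension-free upper bound.

Our approach builds on an idea from change point analysis. As a compromise between full studentization and none, \cite{kirch26} weight a functional CUSUM statistic with $(\hat C+\hat\lambda_1\Id)^{-1/2}$, where the offset $\hat\lambda_1$ is the largest eigenvalue of the covariance estimator $\hat C$ itself. We apply this device to a reweighted covariance operator and take a lower eigenvalue as the offset. The position of that eigenvalue determines how the error is shared between the two terms of \eqref{eq_dir}.

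\paragraph*{Contributions and Outline:}
Section~\ref{ssec_est} introduces the estimator and relates it to two established approaches. Section~\ref{ssec_upper} gives a dimension-free deviation bound, which allows for outliers. Section~\ref{ssec_opt} contains the main result, Theorem~\ref{thm_main}, which determines the smallest possible $\kappa$ in \eqref{eq_dir} under finite covariance up to an absolute constant. Section~\ref{sec_classes} treats smaller classes of distributions. For prescribed eigenvalue bounds, we find the minimax rate up to at most a logarithmic factor. We then show that \eqref{eq_momeq} can be weakened to an $L^1$--$L^2$ equivalence. All proofs are in the appendix.

\section{Weighted Estimation under Finite Covariance}\label{sec_main}
For an offset $\rho>0$, write
\[
\sigma_\rho^2(u)=\sigma^2(u)+\rho\|u\|^2,\qquad d(\rho)=\sum_{j\ge1}\frac{\lambda_j}{\lambda_j+\rho}.
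\]
By duality,
\begin{equation}\label{eq_dual}
\|(\Sigma+\rho\Id)^{-1/2}x\|\le R\quad\Longleftrightarrow\quad\langle x,u\rangle\le R\,\sigma_\rho(u)\ \text{ for all }u\in\Hs.
\end{equation}
Hence \eqref{eq_subg} and \eqref{eq_dir} are both, up to constants, bounds in a covariance-weighted norm. The offset is $\lambda_1$ in the first case and $t^{-1}\sum_{j\ge q}\lambda_j$ in the second.

\subsection{Estimators}\label{ssec_est}
For data $x_1,\ldots,x_n\in\Hs$ and weights $w\in(0,\infty)^n$, let
\[
\bar x_w=\frac{\sum_iw_ix_i}{\sum_iw_i},\qquad C_w=\frac1{n^2}\sum_{i<l}w_iw_l\,(x_i-x_l)\otimes(x_i-x_l),
\]
where $(x\otimes x)u=\langle x,u\rangle x$. We denote the ordered eigenvalues of $C_w$ by $\lambda_j(C_w)$, and the order of self-adjoint operators by $\preceq$.

\subsubsection{Euclidean Approach}
One may choose nearly uniform weights that make $\lambda_1(C_w)$ small. This is the principle behind spectral filtering and reweighting \citep{dkklms19,dkp20,dalalyan22}. It is suited to \eqref{eq_subg}. But it does not react to a group of atypical observations in a direction of small variance, unless that group affects the top eigenvalue.

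\subsubsection{Affine Equivariant Approach}
In $\R^D$, the M-estimators of \cite{maronna76} and \cite{kent91} downweight observations according to their Mahalanobis distance, which amounts to making $\det C_w$ small. They protect all directions equally. The total weight that they remove grows with $D$, so they are not available in infinite dimension.

\subsubsection{Weighted Approach with an Offset}
Fix $k,m\in\N$ with $n\ge3200\,km$ and put $M=400\,m$. For $\tau>0$, let $\hat w$ minimize
\begin{equation}\label{eq_F}
F(w)=M\sum_{j=1}^{2k}\log\big(\lambda_j(C_w)+\tau\big)+\sum_{i=1}^n(w_i-\log w_i),
\end{equation}
and define
\[
\hat\mu=\hat\mu_{k,m,\tau}=\bar x_{\hat w},\qquad\hat C=C_{\hat w},\qquad\hat\lambda_j=\lambda_j(\hat C),\qquad\hat\rho=\hat\lambda_{2k}+\tau.
\]
No attempt is made to optimize the numerical constants.

\begin{prop}\label{prop_weights}
$F$ is strictly convex in $(\log w_1,\ldots,\log w_n)$ and has a unique minimizer $\hat w$. There is a finite-rank operator $0\preceq\Gamma\preceq\Id$ with $\tr\Gamma=2k$ that commutes with $\hat C$, is the identity on the eigenspaces of $\hat C$ with eigenvalue above $\hat\lambda_{2k}$, and vanishes on those with eigenvalue below $\hat\lambda_{2k}$, such that $Z=\Gamma(\hat C+\tau\Id)^{-1}$ satisfies
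\begin{equation}\label{eq_foc}
1-\hat w_i=\frac{M\hat w_i}{n^2}\sum_{l=1}^n\hat w_l\,\langle x_i-x_l,Z(x_i-x_l)\rangle,\qquad i=1,\ldots,n.
\end{equation}
Moreover, $0<\hat w_i\le1$ and $\sum_i(1-\hat w_i)\le1600\,km\le n/2$.
\end{prop}

The parameter $\tau$ only guarantees that a minimizer exists. For $\tau=0$, we let $\hat w$ be the lexicographically largest cluster point of the weights for $\tau=1/l$, $l\to\infty$, and again set $\hat\mu=\bar x_{\hat w}$. This version needs no information about the scale of the data.

\subsubsection{Comparison of the Three Approaches}
The first approach looks at one eigenvalue, the second at all of them, and \eqref{eq_F} at $2k$ of them. By \eqref{eq_foc}, distances are studentized in the directions whose variance exceeds $\hat\lambda_{2k}$, and no direction is amplified further, since $Z\preceq2(\hat C+\hat\rho\Id)^{-1}$. Thus $\hat\rho$ acts as a data-driven offset.

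Under two moments, $\Sigma$ cannot be estimated uniformly, and we do not claim that $\hat C$ is close to it. We use a one-sided property instead. After \emph{any} $50m$ observations are deleted, the scatter of the remaining ones plus the offset still dominates a constant multiple of $\hat C$ (Lemma~\ref{lem_delete}). This protection costs a total weight of order $km$, whatever the dimension.

Convexity of log-determinants in logarithmic weights is known from \cite{barthe98} and \cite{hardt13}. A regularized determinant criterion for robust covariance estimation was proposed by \cite{boudt20}.

\subsection{Deviation Bounds}\label{ssec_upper}
\begin{ass}\label{ass_iid}
$X_1,\ldots,X_n$ are i.i.d.\ in $\Hs$ with $\E\|X_1\|^2<\infty$, mean $\mu$ and covariance operator $\Sigma$.
\end{ass}
\begin{ass}\label{ass_out}
The data $x_1,\ldots,x_n$ are random elements on the same probability space, with $x_i\ne X_i$ for at most $N$ indices $i$. These indices are called outliers.
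\end{ass}
The outliers may depend on the whole sample. The case $N=0$ is the model of the introduction.

\begin{thm}\label{thm_upper}
Let Assumptions~\ref{ass_iid} and \ref{ass_out} hold. Let $N\le m$, $1\le t\le km\le n/3200$, $\rho>0$ and $0\le\tau\le\rho$. Then, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq_upper}
n\,\big\|(\Sigma+\rho\Id)^{-1/2}(\hat\mu_{k,m,\tau}-\mu)\big\|^2\lesssim km+\frac1\rho\Big(m\lambda_k+\frac1k\sum_{j\ge k}\lambda_j\Big)+e^{t/m}\big(m+d(\rho)\big).
\end{equation}
\end{thm}

The following special case is easier to interpret.

\begin{cor}\label{cor_dir}
Let Assumptions~\ref{ass_iid} and \ref{ass_out} hold, and let $t\ge1$, $m\ge\max(t,N)$ and $n\ge3200\,km$. With probability at least $1-e^{-t}$, simultaneously for all unit vectors $u$,
\[
\langle\hat\mu_{k,m,0}-\mu,u\rangle\lesssim\sqrt{\frac mn}\Big(\sqrt k\,\sigma(u)+\sqrt{\lambda_k}\Big)+\Big(\frac1n\sum_{j>km}\lambda_j\Big)^{1/2}.
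\]
\end{cor}

For $k=1$, $N=0$ and $m=\lceil t\rceil$, this gives \eqref{eq_subg}. For general $k$, the worst-case standard deviation $\sqrt{\lambda_1}$ is replaced by $\sqrt k\,\sigma(u)+\sqrt{\lambda_k}$.

\subsection{Optimality}\label{ssec_opt}
Let $N=0$. Denote by $\kappa^*(n,t,q)$ the infimum of all $\kappa$ for which some measurable estimator satisfies \eqref{eq_dir} with probability at least $1-e^{-t}$ under every distribution allowed by Assumption~\ref{ass_iid}. The estimator may depend on $n$, $t$ and $q$.

\begin{thm}\label{thm_main}
Let $t\ge2$, let $q\le t$ be a positive integer, and let $n\ge12800\,qt$. Then
\[
\kappa^*(n,t,q)^2\asymp\frac{q+\sqrt t}{\log t}+\frac{t^2}{n\log^2t}.
\]
This order is attained by $\hat\mu_{k,m,0}$, with $k$ and $m$ depending only on $n$, $t$ and $q$.
\end{thm}

Thus \eqref{eq_dir} does not hold with an absolute constant, not even with the full trace and arbitrarily large $n$. For $q=1$ and $n\gtrsim t^{3/2}$ we have
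\[
\kappa^*\asymp\frac{t^{1/4}}{\sqrt{\log t}}.
\]
The exponent can be read off Corollary~\ref{cor_dir}. As $\lambda_k\le\tr\Sigma/k$, the two terms of \eqref{eq_dir} are inflated by $\sqrt k$ and $\sqrt{t/k}$, and these factors agree at $k=\sqrt t$. The logarithm is gained by taking $m\asymp t/\log t$ in Theorem~\ref{thm_upper}.

\begin{rem}
The lower bound uses distributions on the vertices of a simplex, with the mass of one vertex reduced. We take this construction from \cite{chen23}, and the term $q/\log t$ of the lower bound is essentially theirs. The other two terms come from balancing the dimension of the simplex against its trace.
\end{rem}

\section{Restricted Classes of Distributions}\label{sec_classes}
Theorem~\ref{thm_main} is a worst case over all covariance operators and all shapes of the distribution. We now restrict each of these in turn.

\subsection{Prescribed Eigenvalue Bounds}
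Let $\ell_1\ge\ell_2\ge\ldots\ge0$ be summable and let $0<\rho\le\ell_1$. Put
\[
d=\sum_{j\ge1}\frac{\ell_j}{\ell_j+\rho},\qquad h=\max\{j\in\N:\ \ell_j\ge j\rho\}.
\]
Here $d$ is the usual effective dimension, and $h$ is the Hirsch index of the sequence $(\ell_j/\rho)$. Note that $h\le2d$. Let $R^*$ be the infimum of all $R$ for which some estimator satisfies
\[
\Pb\big(\|(\Sigma+\rho\Id)^{-1/2}(\hat\mu-\mu)\|\le R\big)\ge1-e^{-t}
\]
whenever Assumptions~\ref{ass_iid} and \ref{ass_out} hold and $\lambda_j\le\ell_j$ for all $j$.

\begin{thm}\label{thm_h}
Let $t\ge2$ and $n\ge12800\,h(t+N)$, and put $h'=\min(h,ht/d)$. Then
\[
d+hN+\frac{ht}{\log(e+h)}\ \lesssim\ n(R^*)^2\ \lesssim\ d+hN+\frac{ht}{\log(e+h')}.
\]
\end{thm}

The two bounds have the same order if $d\le t\sqrt h$, if $d\ge ht$, or if $N\ge t$. In the remaining range they differ by at most a factor $\log(e+h)$, and we do not know the exact order there.

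If $\Sigma$ were known, one could transform the data and obtain $d+N+t$ \citep{lm21}. An unknown covariance therefore leaves the term $d$ unchanged, while it multiplies the cost of outliers by $h$ and the cost of confidence by roughly $h$.

\begin{example}
For $\ell_j=j^{-\beta}$ with fixed $\beta>1$, $d$ is of order $\rho^{-1/\beta}$ as $\rho\to0$, whereas $h$ is of the smaller order $\rho^{-1/(\beta+1)}$.
\end{example}

\subsection{Norm Equivalence below the Second Moment}
The distributions behind the lower bounds are bounded. They are difficult because the variance of some marginals comes from rare events. Excluding this is enough to restore \eqref{eq_dir}.

\begin{ass}\label{ass_l1}
There is a known $\gamma\ge1$ such that $\sigma(u)\le\gamma\,\E|\langle Y_1,u\rangle|$ for all $u\in\Hs$.
\end{ass}

By H\"older's inequality, \eqref{eq_momeq} implies Assumption~\ref{ass_l1}. The converse is false: a Gaussian vector multiplied by an independent square-integrable scalar satisfies Assumption~\ref{ass_l1}, but need not have any higher moment.

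\begin{thm}\label{thm_l1}
Let $N=0$, $t\ge2$ and $n\ge480^2\gamma^2t$. There is an estimator, depending only on $n$, $t$ and $\gamma$, that under Assumptions~\ref{ass_iid} and \ref{ass_l1} satisfies \eqref{eq_dir} with $q=\lfloor t\rfloor$ and $\kappa=1920\,\gamma$, with probability at least $1-e^{-t}$.
\end{thm}

This estimator differs from that of Section~\ref{sec_main}. It selects the point that needs the smallest offset to be compatible with all one-dimensional projections of the data. It is related to the Stahel--Donoho median of means, which \cite{depersin23} analyzed in finite dimension and without an offset.

\section{Conclusions}
Finite covariance suffices for sub-Gaussian estimation in the Euclidean norm, but not for direction-dependent accuracy. We have determined the order of the unavoidable loss, and it is attained by covariance weighting with a data-driven offset. The loss disappears under an $L^1$--$L^2$ equivalence, so moments above the second are not needed for the inequality of \cite{lm24}. The logarithmic gap in the intermediate range of Theorem~\ref{thm_h} remains open.

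\appendix
\section{Auxiliary Results}
\subsection{Stability of the weighted covariance}
In this subsection $\tau>0$ and the data are arbitrary. For $T\subset\{1,\ldots,n\}$, put
\[
W=\sum_{i=1}^n\hat w_i,\qquad W_T=\sum_{i\in T}\hat w_i,\qquad r_i=x_i-\hat\mu,\qquad R_i=\frac{W\hat w_i}{n^2}\,r_i\otimes r_i.
\]
Then $n/2\le W\le n$, $\sum_i\hat w_ir_i=0$ and $\hat C=\sum_iR_i$. By Jensen's inequality, the sum over $l$ in \eqref{eq_foc} is at least $W\langle r_i,Zr_i\rangle$. Together with the properties of $\Gamma$, this gives
\begin{equation}\label{eq_lev}
\tr(ZR_i)\le\frac1M,\qquad\tr Z\le\frac{2k}{\hat\rho}.
\end{equation}

\begin{lemma}\label{lem_delete}
Let $\mu\in\Hs$ and $S_T=\frac1n\sum_{i\notin T}(x_i-\mu)\otimes(x_i-\mu)$.
\begin{enumerate}[(a)]
\item If $|T|\le n/4$, then $\hat C\preceq2\sum_{i\in T}R_i+S_T$.
\item If $|T|\le50m$, then $\hat C\preceq2S_T+8\hat\rho\Id$.
\end{enumerate}
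\end{lemma}

\begin{proof}
(a) Fix $u$ and write $z_i=\langle r_i,u\rangle$. We have $W_T\le n/4\le W_{T^c}$ and $\sum_{i\notin T}\hat w_iz_i=-\sum_{i\in T}\hat w_iz_i$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\notin T}\hat w_iz_i^2=\min_{c\in\R}\sum_{i\notin T}\hat w_i(z_i-c)^2+\frac1{W_{T^c}}\Big(\sum_{i\in T}\hat w_iz_i\Big)^2\le\sum_{i\notin T}\langle x_i-\mu,u\rangle^2+\sum_{i\in T}\hat w_iz_i^2.
\]
Add $\sum_{i\in T}\hat w_iz_i^2$ to both sides and multiply by $W/n^2\le1/n$.

(b) Write $u=u'+u''$, where $u'$ is the projection of $u$ onto the eigenspaces of $\hat C$ with eigenvalue above $\hat\lambda_{2k}$. Then $u'=Z(\hat C+\tau\Id)u'$. The Cauchy--Schwarz inequality for the form defined by $Z$ yields
\[
\langle r_i,u'\rangle^2\le\langle r_i,Zr_i\rangle\,\langle u',(\hat C+\tau\Id)u'\rangle.
\]
Also $\sum_i\langle u'',R_iu''\rangle=\langle u'',\hat Cu''\rangle\le\hat\lambda_{2k}\|u''\|^2$. By \eqref{eq_lev} and $|T|\le M/8$,
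\[
\sum_{i\in T}\langle u,R_iu\rangle\le\frac{2|T|}M\langle u',(\hat C+\tau\Id)u'\rangle+2\hat\lambda_{2k}\|u''\|^2\le\frac14\langle u,\hat Cu\rangle+2\hat\rho\|u\|^2.
\]
Insert this into (a) and rearrange.
\end{proof}

\subsection{Concentration of truncated sums}
We use the inequality of \cite{bousquet02}, see also \citet[Theorem~12.5]{blm13}. Let $V=\sup_f\sum_{i\le n}f(Y_i)$, where $f$ ranges over a countable class of centered functions with $f\le1$. Then, for all $a>0$,
\[
\log\E e^{a(V-\E V)}\le\big(2\,\E V+n\sup_f\E f(Y_1)^2\big)(e^a-1-a).
\]
Assumption~\ref{ass_iid} is in force in the next two lemmas.

\begin{lemma}\label{lem_conc}
Let $\chi:\R\to\R$ be $1$-Lipschitz with $\chi(0)=0$ and $\sup\chi-\inf\chi\le b$. Let $a,r,\rho,t>0$. With probability at least $1-e^{-3t}$,
\[
\sup_{\sigma_\rho(v)\le r}\sum_{i=1}^n\Big(\chi(\langle Y_i,v\rangle)-\E\chi(\langle Y_1,v\rangle)\Big)\le e^a\Big(4r\sqrt{n\,d(\rho)}+\frac{nr^2}b\Big)+\frac{3bt}a.
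\]
\end{lemma}

\begin{proof}
Call the supremum $V$. By continuity it may be taken over a countable set. With independent random signs $\epsilon_i$, symmetrization and contraction \citep[Chapter~11]{blm13} give
\[
\E V\le2r\,\E\Big\|(\Sigma+\rho\Id)^{-1/2}\sum_i\epsilon_iY_i\Big\|\le2r\sqrt{n\,d(\rho)}.
\]
Each summand has variance at most $r^2$. Apply Bousquet's inequality to $V/b$, then Markov's inequality, and use $(e^a-1-a)/a\le e^a-1$. With probability at least $1-e^{-3t}$, this yields $V\le\E V+(e^a-1)(2\,\E V+nr^2/b)+3bt/a$.
\end{proof}

The next lemma passes from vectors to operators by Gaussian averaging, as in \cite{depersin22}.

\begin{lemma}\label{lem_quad}
Let $s\ge t>0$ and $d(\rho)\le2s$. With probability at least $1-e^{-3t}$, for all $v\in\Hs$ and all finite-rank $A\succeq0$,
\begin{align}
\sum_{i=1}^n\min(1,\langle Y_i,v\rangle^2)&\le44\max\big(s,n\sigma_\rho^2(v)\big),\label{eq_vec}\\
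\sum_{i=1}^n\min(1,\langle Y_i,AY_i\rangle)&\le88\big(s+n\tr(A(\Sigma+\rho\Id))\big).\label{eq_op}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem_conc} with $\chi(y)=\min(1,y^2)/2$, $a=b=1$ and $r^2=s/n$. For $\sigma_\rho(v)\le r$, the sum in \eqref{eq_vec} is then at most $2\big(\frac12+e(4\sqrt2+1)+3\big)s\le44s$. For larger $v$, use $\min(1,c^2y^2)\le c^2\min(1,y^2)$ for $c\ge1$.

Now fix a sample for which \eqref{eq_vec} holds, and integrate \eqref{eq_vec} over $v\sim\mathcal N(0,A)$. For standard normal $\xi$ and $c\ge0$, we have
\[
\E\min(1,c\xi^2)\ge\min(1,c)\,\E\min(1,\xi^2)\ge\tfrac12\min(1,c).
\]
This gives \eqref{eq_op}.
\end{proof}

\subsection{Unfavorable distributions}
In this subsection, $\hat\mu$ is an arbitrary estimator. The first lemma is standard.

\begin{lemma}\label{lem_gauss}
For every covariance operator $\Sigma\ne0$ and every $\rho>0$, there is a $\mu$ such that, for an i.i.d.\ $\mathcal N(\mu,\Sigma)$ sample,
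\[
\Pb\big(n\|(\Sigma+\rho\Id)^{-1/2}(\hat\mu-\mu)\|^2>d(\rho)/8\big)\ge3/16>e^{-2}.
\]
\end{lemma}

\begin{proof}
Under the prior $\mathcal N(0,\Sigma/n)$, the posterior of $\mu$ is Gaussian with covariance $\Sigma/(2n)$. By the inequality of \cite{anderson55}, no translate of a symmetric convex set has larger centered Gaussian measure than the set itself. So the prior average of the probability is at least $\Pb(Q>d(\rho)/4)$, where $Q=\sum_j\xi_j^2\lambda_j/(\lambda_j+\rho)$ with i.i.d.\ standard normal $\xi_j$. Since $\E Q=d(\rho)$ and $\E Q^2\le3d(\rho)^2$, the Paley--Zygmund inequality gives the bound $3/16$.
\end{proof}

Let $u_1,\ldots,u_D$ be orthonormal, and let $\alpha>0$, $0<p\le1/D$ and $4\le L\le\infty$. Let $P_0$ put mass $p$ on each point $\alpha u_j$ and the remaining mass on $0$. Let $P_j$ be obtained from $P_0$ by reducing the mass of $\alpha u_j$ to $p/L$ and moving the difference to $0$. All these distributions have covariance of rank at most $D$ and norm at most $\alpha^2p$. Put $\mathcal E_j=\{\langle\hat\mu,u_j\rangle\ge\alpha p/2\}$. Under $P_j$,
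\begin{equation}\label{eq_Pj}
\sigma^2(u_j)\le\alpha^2p/L,\qquad\text{and}\qquad\langle\hat\mu-\mu,u_j\rangle\ge\alpha p/4\ \text{ on }\mathcal E_j.
\end{equation}

\begin{lemma}\label{lem_simplex}
\begin{enumerate}[(a)]
\item If $P_0^n(\|\hat\mu-\mu\|^2\le D\alpha^2p^2/8)\ge1/2$, then $P_0^n(\mathcal E_j)\ge1/4$ for some $j$.
\item If $L<\infty$ and $P_0^n(\mathcal E_j)\ge\pi>0$, then $P_j^n(\mathcal E_j)\ge\pi L^{-2np-\log(1/\pi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the event in (a), at least $D/2$ of the events $\mathcal E_j$ occur, which proves (a).

For (b), let $N_j$ be the number of observations equal to $\alpha u_j$. Then $P_j^n\ge L^{-N_j}P_0^n$ pointwise. Writing $\mathsf E_0$ for expectation under $P_0^n$, two applications of Jensen's inequality give
\[
P_j^n(\mathcal E_j)\ge\pi L^{-\mathsf E_0[N_j\mid\mathcal E_j]},\qquad\mathsf E_0[N_j\mid\mathcal E_j]\le\log\frac{\mathsf E_0e^{N_j}}{\pi}\le2np+\log\frac1\pi.\qedhere
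\]
\end{proof}

\section{Proofs}
\subsection{Proofs of Section~\ref{sec_main}}

\begin{proof}[Proof of Proposition~\ref{prop_weights}]
We work in a finite-dimensional subspace $\Hs_0$ that contains the data and has dimension at least $2k$. Write $w_i=e^{s_i}$. By eigenvalue interlacing,
\begin{equation}\label{eq_max}
\sum_{j\le2k}\log(\lambda_j(C_w)+\tau)=\max_U\log\det\big(U^*(C_w+\tau\Id)U\big),
\end{equation}
where $U$ ranges over the compact set of linear isometries $\R^{2k}\to\Hs_0$. By the Cauchy--Binet formula, each determinant is a polynomial in $w$ with nonnegative coefficients. Its logarithm is therefore convex in $s$. The maximum is bounded below by $2k\log\tau$, and $\sum_i(e^{s_i}-s_i)$ is strictly convex and coercive. This proves the first assertion.

The subdifferential of a maximum over a compact, continuously indexed family of smooth convex functions is the convex hull of the gradients of the maximizing functions \citep[Section~D.4.4]{hul01}. Let $U$ be a maximizer in \eqref{eq_max} at $\hat w$, and let $P=UU^*$. All interlacing inequalities are then equalities, so that
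\[
\tr\big(P(\hat C-\hat\lambda_{2k}\Id)\big)=\sum_j(\hat\lambda_j-\hat\lambda_{2k})_+.
\]
Hence the projection $P$ is the identity on the eigenspaces above $\hat\lambda_{2k}$ and vanishes on those below. In particular, it commutes with $\hat C$. The derivative in $s_i$ of the corresponding function in \eqref{eq_max} is thus
\[
\tr\Big(P(\hat C+\tau\Id)^{-1}\,\frac{\hat w_i}{n^2}\sum_l\hat w_l\,(x_i-x_l)\otimes(x_i-x_l)\Big).
\]
Since $0$ is a subgradient at the minimum, \eqref{eq_foc} holds with a convex combination $\Gamma$ of such projections. The right side of \eqref{eq_foc} is nonnegative, and its sum over $i$ equals $2M\tr(Z\hat C)\le4Mk=1600\,km$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
We may assume $t\ge m$, because replacing $t$ by $\max(t,m)$ changes the right side of \eqref{eq_upper} by at most a factor $e$. Denote that right side by $mH$, and put $\rho_*=H\rho$ and $r^2=m/(nH)$. Then
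\[
H\ge k,\qquad H\ge e^{t/m}\Big(1+\frac{d(\rho)}m\Big),\qquad\rho_*\ge\max\Big(\rho,\ \lambda_k,\ \frac1{km}\sum_{j\ge k}\lambda_j\Big).
\]
In particular, $d(\rho_*)\le k+km\le2km$.

\emph{Step 1: The good event.} Let $g(y)=\min(1,|y|,Hy^2)$, and let $\psi(y)$ be the projection of $y$ onto $[-1/H,1/H]$. For $v$ with $\sigma_\rho(v)\le r$, write $y_i=\langle Y_i,v\rangle$. Since $\E y_1=0$ and $|y-\psi(y)|\le Hy^2/4$, we have $n\,\E g(y_1)\le m$ and $n|\E\psi(y_1)|\le m/4$.

Apply Lemma~\ref{lem_conc} to $\chi=g/2$ with $b=1$ and $a=t/(2m)$. Its bound is at most $4m+m+6m$. Apply it also to $\chi=\psi$ with $b=2/H$ and $a=1$. As $t/H\le te^{-t/m}\le m/e$, this bound is at most $e(4m+m/2)+6m/e$. Finally, apply Lemma~\ref{lem_quad} with offset $\rho_*$ and $s=km$. With probability at least $1-3e^{-3t}\ge1-e^{-t}$, we obtain
\begin{align}
&\sum_ig(y_i)\le23m,\qquad\sum_i\psi(y_i)\le15m&&\text{whenever }\sigma_\rho(v)\le r,\label{eq_good1}\\
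&\sum_i\min(1,\langle Y_i,AY_i\rangle)\le88\big(km+n\tr(A(\Sigma+\rho_*\Id))\big)&&\text{for all finite-rank }A\succeq0.\label{eq_good2}
\end{align}
This event does not depend on $\tau$. We prove \eqref{eq_upper} on it for all $\tau\in(0,\rho]$. The case $\tau=0$ then follows by passing to the limit.

\emph{Step 2: The offset satisfies $\hat\rho\le1600\rho_*$.} Suppose that $\hat\rho>1600\rho_*$. Let $\varphi_1,\ldots,\varphi_{k-1}$ be leading eigenvectors of $\Sigma$, and let $P$ be the orthogonal projection onto the span of $Z^{1/2}\varphi_1,\ldots,Z^{1/2}\varphi_{k-1}$. Put $Z'=Z^{1/2}(\Id-P)Z^{1/2}$. Then $0\preceq Z'\preceq Z$, $Z'\varphi_j=0$ for $j<k$, and
\begin{equation}\label{eq_big}
\tr\big(Z'(\hat C+\tau\Id)\big)=\tr\big((\Id-P)\Gamma\big)\ge2k-(k-1)>k.
\end{equation}
For $A=MZ'/n$, \eqref{eq_lev} gives
\[
n\tr\big(A(\Sigma+\rho_*\Id)\big)\le M(\lambda_k+\rho_*)\tr Z'\le\frac{4Mk\rho_*}{\hat\rho}\le km.
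\]
By \eqref{eq_good2}, $J=\sum_i\min(1,\langle Y_i,AY_i\rangle)\le176\,km$. Let $T$ consist of the outliers and of all $i$ with $\langle Y_i,AY_i\rangle>1$. Then $|T|\le m+J\le n/4$. Lemma~\ref{lem_delete}(a) and \eqref{eq_lev} yield
\[
\tr(Z'\hat C)\le\frac{2|T|}M+\frac1M\sum_{i\notin T}\langle Y_i,AY_i\rangle\le\frac{2(m+J)}M\le\frac{354}{400}\,k.
\]
Moreover, $\tau\tr Z'\le2k\rho_*/\hat\rho\le k/800$. The last two bounds contradict \eqref{eq_big}.

\emph{Step 3: The error of the mean.} Fix $v$ with $\sigma_\rho(v)=r$. Now let $T$ consist of the outliers and of all $i$ with $|y_i|>1$. By \eqref{eq_good1}, $|T|\le24m$. For $|y|\le1$, we have $y^2\le g(y)$ and $|y-\psi(y)|\le g(y)$. Lemma~\ref{lem_delete}(b), Step 2 and $\rho\|v\|^2\le r^2$ therefore give
\begin{equation}\label{eq_var}
n\langle v,\hat Cv\rangle\le46m+12800\,nH\rho\|v\|^2\le12846\,m.
\end{equation}
From $\sum_i\hat w_ir_i=0$, we get
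\[
W_{T^c}\langle\hat\mu-\mu,v\rangle=\sum_{i\notin T}\hat w_iy_i+\sum_{i\in T}\hat w_i\langle r_i,v\rangle.
\]
For the first sum, \eqref{eq_good1}, Proposition~\ref{prop_weights} and $H\ge k$ imply
\[
\sum_{i\notin T}\hat w_iy_i\le\sum_{i=1}^n\psi(y_i)+\frac1H\Big(|T|+\sum_{i=1}^n(1-\hat w_i)\Big)+\sum_{i=1}^ng(y_i)\le(15+1624+23)\,m.
\]
By the Cauchy--Schwarz inequality, $W\ge n/2$ and \eqref{eq_var}, the second sum is at most
\[
\Big(|T|\,\frac{n^2}W\langle v,\hat Cv\rangle\Big)^{1/2}\le\sqrt{48\cdot12846}\;m\le786\,m.
\]
Since $W_{T^c}\ge n/4$, it follows that $\langle\hat\mu-\mu,v\rangle\le10^4m/n=10^4\sqrt{mH/n}\;\sigma_\rho(v)$. By homogeneity and \eqref{eq_dual}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_dir}]
Let $\rho>\rho_0=\lambda_k/k+(km)^{-1}\sum_{j>km}\lambda_j$. Then $\lambda_k\le k\rho$, $\sum_{j\ge k}\lambda_j\le k^2m\rho$ and $d(\rho)\le2km$. So the right side of \eqref{eq_upper} is $\lesssim km$. By \eqref{eq_dual}, there is an absolute constant $C$ such that, with probability at least $1-e^{-t}$, $\langle\hat\mu-\mu,u\rangle\le C\sqrt{km/n}\,\sigma_\rho(u)$ for all $u$. These events decrease as $\rho\downarrow\rho_0$, so the same holds with $\rho_0$ in place of $\rho$.
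\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\emph{Upper bound.} Choose
\[
m=\Big\lceil\frac t{1+\frac14\log t}\Big\rceil,\qquad k=\max\Big\{2q,\ \min\Big(\lceil\sqrt t\,\rceil,\Big\lfloor\frac n{3200\,m}\Big\rfloor\Big)\Big\}.
\]
Then $m\le2t$, $m\asymp t/\log t$ and $e^{t/m}\le et^{1/4}$. From $n\ge12800\,qt$ and $\sqrt t\ge1+\frac14\log t$, we get $t\le km\le n/3200$.

Let $\rho>\rho_0=t^{-1}\sum_{j\ge q}\lambda_j$. Then $d(\rho)\le2t$, and $\lambda_k\le2t\rho/k$ because $k\ge2q$. The right side of \eqref{eq_upper}, divided by $t$, is therefore at most
\[
\frac{km}t+\frac{2m}k+1+4et^{1/4}\ \lesssim\ \frac{q+\sqrt t}{\log t}+\frac m{\sqrt t}+\frac{m^2}n\ \asymp\ \frac{q+\sqrt t}{\log t}+\frac{t^2}{n\log^2t}.
\]
Apply \eqref{eq_dual}, and let $\rho\downarrow\rho_0$ as in the previous proof.

\emph{Lower bound.} Let $\hat\mu$ be any estimator that satisfies \eqref{eq_dir} with factor $\kappa$ and the required probability under all distributions. Lemma~\ref{lem_gauss} with $\Sigma=u_1\otimes u_1$ and $\rho=1$ gives $4\kappa^2t\ge1/16$. This proves the claim for bounded $t$, so let $t$ exceed a large absolute constant. We may also assume $\kappa^2\le t$, since the claimed order is $\lesssim t$.

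We use $P_0,\ldots,P_D$ with $\alpha=1$, $L=t^3$, $D\le t$ and $\nu/2\le np\le\nu$, where $\nu=t/(12\log t)$. We first show that
\begin{equation}\label{eq_impl}
P_0^n(\mathcal E_j)\ge\frac1{4t}\ \text{ for some }j\quad\Longrightarrow\quad D\ge q\ \text{ and }\ \kappa^2\ge\frac{np}{64D}.
\end{equation}
Indeed, Lemma~\ref{lem_simplex}(b) gives
\[
P_j^n(\mathcal E_j)\ge\exp\big(-t/2-(1+3\log t)\log(4t)\big)>e^{-t}.
\]
So under $P_j$, the event $\mathcal E_j$ meets the event \eqref{eq_dir}. Take $u=u_j$, use \eqref{eq_Pj}, and multiply by $\sqrt{n/p}$. This gives
\[
\sqrt{np}/4\le\kappa\sqrt{t/L}+\kappa\sqrt D\,\mathbf 1\{D\ge q\}.
\]
The first term on the right is at most $1\le\sqrt{np}/8$, and \eqref{eq_impl} follows.

Next, let $D\le\min(t,n/\nu)$ and $p=\nu/n$. Under $P_0$, \eqref{eq_dir} implies $\|\hat\mu-\mu\|^2\le4\kappa^2pt/n$. This is at most $Dp^2/8$ if $\kappa^2\le D\nu/(32t)$. By Lemma~\ref{lem_simplex}(a) and \eqref{eq_impl},
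\begin{equation}\label{eq_dich}
\kappa^2>\frac{D\nu}{32t}\qquad\text{or}\qquad\Big(D\ge q\ \text{ and }\ \kappa^2\ge\frac\nu{64D}\Big).
\end{equation}
If $q\ge2$, the choice $D=q-1$ gives $\kappa^2\gtrsim q/\log t$. It remains to show that
\begin{equation}\label{eq_rest}
\kappa^2\gtrsim\frac\nu{\sqrt t}+\frac{\nu^2}n.
\end{equation}

If $n\ge\lceil\sqrt t\,\rceil\nu$, the first term of \eqref{eq_rest} dominates, and \eqref{eq_dich} with $D=\lceil\sqrt t\,\rceil$ proves the claim.

Otherwise the second term dominates, up to a factor $2$. Take $D=\lceil n/\nu\rceil\le\lceil\sqrt t\,\rceil$ and $p=1/D$, so that $\nu/2\le np\le\nu$. If $\kappa^2>np/4$, then \eqref{eq_rest} holds because $\nu\le n$. So let $\kappa^2\le np/4$. The unit vector $\bar u=D^{-1/2}\sum_ju_j$ has $\sigma(\bar u)=0$ under $P_0$. Hence \eqref{eq_dir} with $u=-\bar u$ gives
\[
\langle\mu-\hat\mu,\bar u\rangle\le\kappa\sqrt{Dp/n}\le p\sqrt D/2.
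\]
Since $\langle\mu,\bar u\rangle=p\sqrt D$, at least one $\mathcal E_j$ occurs on this event. Thus $P_0^n(\mathcal E_j)\ge1/(2D)$ for some $j$. Now \eqref{eq_impl} yields $\kappa^2\ge(np)^2/(64n)\ge\nu^2/(256n)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec_classes}}

\begin{proof}[Proof of Theorem~\ref{thm_h}]
\emph{Upper bound.} Put $a=\frac12\log(e^2+h')$, $k=h+1$ and $m=\max(N,\lceil t/a\rceil)$. Since $1\le a\le k\le2h$ and $m\le2(t+N)$, Theorem~\ref{thm_upper} applies with $\tau=0$. We have $d(\rho)\le d$ and $\lambda_k\le k\rho$, and hence $\sum_{j\ge k}\lambda_j\le(k+1)\rho\,d$. The right side of \eqref{eq_upper} is thus at most
\[
2km+2d+(e+\sqrt{h'})(m+d)\lesssim hm+d+\sqrt{h'}\,d.
\]
Here $hm\le hN+ht/a+2d$. If $h'\le1$, the last term is at most $d$. Otherwise it is at most $ht/\sqrt{h'}\lesssim ht/a$.

\emph{Lower bound.} Let $\hat\mu$ attain the radius $R$. Lemma~\ref{lem_gauss} with $\lambda_j=\ell_j$ gives $nR^2\ge d/8$.

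Next, use $P_0,\ldots,P_D$ with $D=h$, $\alpha^2p=h\rho$ and $L\ge4h$. They belong to the class because $h\rho\le\ell_h$. Suppose that $R^2<hp/32$. Under $P_0$ and without outliers, $\|\hat\mu-\mu\|^2\le2h\rho R^2\le D\alpha^2p^2/8$ with probability at least $1/2$. By Lemma~\ref{lem_simplex}(a), $P_0^n(\mathcal E_j)\ge1/4$ for some $j$. Under $P_j$, \eqref{eq_dual} and \eqref{eq_Pj} show that on $\mathcal E_j$
\[
\|(\Sigma+\rho\Id)^{-1/2}(\hat\mu-\mu)\|^2\ge\frac{(\alpha p/4)^2}{2\rho}=\frac{hp}{32}>R^2.
\]
This is a contradiction whenever $\mathcal E_j$ has probability greater than $e^{-t}$ in the model with distribution $P_j$. We verify this for two choices of $(p,L)$. Each of them then yields $R^2\ge hp/32$.

First, let $t\ge6\log(4h)$, and take $L=4h$ and $np=t/(4\log(4h))$. Lemma~\ref{lem_simplex}(b) gives
\[
P_j^n(\mathcal E_j)\ge\tfrac14(4h)^{-\log4}e^{-t/2}>e^{-t}.
\]
Hence $nR^2\gtrsim ht/\log(e+h)$. For $t<6\log(4h)$, this bound follows from $nR^2\ge d/8\ge h/16$.

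Second, let $N\ge1$, and take $L=\infty$ and $np=N/16$. Draw a sample from $P_0$, and replace its $N_j$ entries equal to $\alpha u_j$ by $0$. The result is a sample $X_1,\ldots,X_n$ from $P_j$. Let the data be the original $P_0$-sample if $N_j\le N$, and $X_1,\ldots,X_n$ otherwise. This respects Assumption~\ref{ass_out}. By Markov's inequality, $\mathcal E_j$ has probability at least $1/4-1/16>e^{-2}$. Hence $nR^2\gtrsim hN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_l1}]
Put $\eta=240\sqrt{t/n}$, so that $\gamma\eta\le1/2$, and let $f(y)=y-\gamma\eta|y|$. This function is positively homogeneous, with slopes in $[1/2,3/2]$. Let $m=\lceil99t\rceil\le n/4$. For $\theta,v\in\Hs$, remove the $m$ largest and the $m$ smallest of the numbers $f(\langle X_i-\theta,v\rangle)$, and let $G(\theta,v)$ be the sum of the remaining ones divided by $n$. Define
\[
\Lambda(\theta)=\sup_{\|v\|\le1}G(\theta,v).
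\]
The function $\Lambda$ is continuous and coercive, and it does not increase when $\theta$ is projected onto the span of the data. It therefore attains its minimum. Let $\tilde\mu$ be a measurably selected minimizer.

Let $\rho>\rho_0=t^{-1}\sum_{j\ge q}\lambda_j$, so that $d(\rho)\le2t$. We control $G(\mu,\cdot)$ by comparing trimming with truncation, as in \cite{lm21}. For $v$ with $\sigma_\rho^2(v)=t/n$, write $z_i=f(\langle Y_i,v\rangle)$, and let $\psi$ be the projection onto $[-1,1]$. Apply \eqref{eq_vec} with $s=t$. Apply Lemma~\ref{lem_conc} to $\chi=\pm\frac23\psi\circ f$ with $a=1$ and $b=2$. With probability at least $1-3e^{-3t}\ge1-e^{-t}$, for all such $v$,
\[
\#\{i:|z_i|>1\}\le\tfrac94\cdot44t\le m,\qquad\Big|\sum_i\big(\psi(z_i)-\E\psi(z_1)\big)\Big|\le35t.
\]
The first bound shows that $|nG(\mu,v)-\sum_i\psi(z_i)|\le2m\le200t$. Moreover, $n|\E\psi(z_1)-\E z_1|\le n\,\E z_1^2/4\le t$ and $\E z_1=-\gamma\eta\,\E|\langle Y_1,v\rangle|$. By homogeneity,
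\[
\big|G(\mu,v)+\gamma\eta\,\E|\langle Y_1,v\rangle|\big|\le\eta\,\sigma_\rho(v)\qquad\text{for all }v\in\Hs.
\]
Since $\sigma(v)/\gamma\le\E|\langle Y_1,v\rangle|\le\sigma(v)$, this implies
\[
-2\gamma\eta\,\sigma(v)-\eta\sqrt\rho\,\|v\|\le G(\mu,v)\le\eta\sqrt\rho\,\|v\|.
\]
In particular, $\Lambda(\tilde\mu)\le\Lambda(\mu)\le\eta\sqrt\rho$.

Now let $\delta=\langle\mu-\tilde\mu,v\rangle\ge0$. Replacing $\mu$ by $\tilde\mu$ raises each $f(\langle X_i-\mu,v\rangle)$, and hence each order statistic, by at least $\delta/2$. At least $n/2$ of them enter $G$, so
\[
\frac\delta4\le G(\tilde\mu,v)-G(\mu,v)\le2\eta\big(\gamma\sigma(v)+\sqrt\rho\,\|v\|\big).
\]
Take $v=-u$ and let $\rho\downarrow\rho_0$ to obtain \eqref{eq_dir} with $\kappa=1920\,\gamma$.
\end{proof}

\end{document}
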